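\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\PK}{\mathrm{PK}}
\newcommand{\Frag}{\mathrm{Frag}}
\newcommand{\PP}{\mathbb{P}}

\title{Gibbs Partitions, Size-Biased Sampling, and Fragmentation Processes\\ Derived From Stable Subordinators of Every Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ho, James and Lau showed that, for $0<\beta<\alpha<1$, Pitman's fragmentation operator sends the jumps of a $\beta$-stable subordinator, conditioned on their sum, to a Gibbs partition of index $\alpha$ whose local time is random. We show that the local time of the output can be prescribed, and that the two indices can be equal. A partition of index $\beta$ and local time $r$ can be fragmented into one of index $\alpha$ and local time $s$ exactly when $\beta\le\alpha$ and $s$ is at least a critical value. This value is $r$ when $\beta=\alpha$, and in general we find its exact asymptotics at $0$ and at $\infty$. For every $\alpha\in(0,1)$ we construct a binary Markov interval fragmentation whose marginals are the laws $\PD(\alpha|t)$. This answers a question of Pitman (2003), previously settled for $\alpha=\frac12$. We also prove that Gibbs fragmentations of $\{1,\ldots,n\}$ with weights $(1-\alpha)_{j-1}$ exist for all $n$ and all $\alpha\in[-1,1)$.
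\end{abstract}

\noindent\emph{AMS subject classifications:} Primary 60C05; secondary 60E15, 60G09.\\
\emph{Keywords:} fragmentation, generalized Stirling numbers, Gibbs partitions, Mittag-Leffler density, stable Poisson-Kingman distributions.

\section{Introduction}
Let $S_\alpha$, for $0<\alpha<1$, be the value at time $1$ of a stable subordinator with $\mathbb{E}[e^{-\lambda S_\alpha}]=e^{-\lambda^\alpha}$, and let $f_\alpha$ be its density. Given $S_\alpha=t$, the ranked jumps divided by $t$ form a mass partition whose law is denoted by $\PD(\alpha|t)$. Mixing $t$ over a distribution $\gamma$ gives the Poisson-Kingman law $\PK_\alpha(\gamma)$. We identify the law of a mass partition with that of the exchangeable partition of $\mathbb{N}$ sampled from it. By \cite{Pit03}, under $\PD(\alpha|t)$ a given partition of $[n]=\{1,\ldots,n\}$ with block sizes $n_1,\ldots,n_k$ has probability
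\begin{equation}\label{eppf}
\frac{\alpha^k\int_0^t f_\alpha(v)(t-v)^{n-k\alpha-1}dv}{t^n\,\Gamma(n-k\alpha)f_\alpha(t)}\prod_{j=1}^k(1-\alpha)_{n_j-1},
\end{equation}
where $(x)_j=x(x+1)\cdots(x+j-1)$. The mixtures $\PK_\alpha(\gamma)$ are precisely the exchangeable Gibbs partitions of index $\alpha$ \cite{GP06}.

Take $\beta=\alpha\delta$ with $0<\delta<1$. The operator $\Frag_{\alpha,-\beta}$ of Pitman \cite{Pit99} splits each block by an independent Poisson-Dirichlet $\PD(\alpha,-\beta)$ partition. Ho, James and Lau \cite[Theorem 6.1 and Corollary 6.1]{HJL18} proved that
\begin{equation}\label{HJL}
\Frag_{\alpha,-\beta}\ \text{ sends }\ \PK_\beta(\gamma)\ \text{ to }\ \PK_\alpha(\gamma_{\alpha|\delta}),\qquad
\gamma_{\alpha|\delta}=\int\PP\big(S_\alpha\in\cdot\,\big|\,S_\alpha S_\delta^{1/\alpha}=y\big)\gamma(dy),
\end{equation}
where $S_\alpha$ and $S_\delta$ are independent, and they computed the resulting partition probabilities. The dual coagulation was later described in \cite{HJL25}; see \cite{James25} for dualities based on other subordinators. Statement \eqref{HJL} provides one target for each input. That target is a mixture over all $t\in(0,\infty)$, even when $\gamma$ is a point mass, and at $\delta=1$ the operator does nothing. Here we ask which of the laws $\PD(\alpha|t)$ themselves can be reached from $\PD(\beta|y)$, allowing any rule for splitting the blocks.

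\subsection{Preliminaries on Poisson-Kingman distributions and refinement}
For two laws of random partitions of the same set, write $\mathsf P\preceq\mathsf P'$ if they can be coupled so that each block of the second partition lies within a block of the first. Gluing couplings shows that $\preceq$ is transitive. It is convenient to index by the local time, and we put
\[
\PD_\alpha[s]:=\PD(\alpha|s^{-1/\alpha}),\qquad s>0 .
\]
If $K_n$ is the number of blocks of the restriction to $[n]$, then by \cite[Proposition 13]{Pit03},
\begin{equation}\label{div}
n^{-\alpha}K_n\to s\quad\text{a.s. under }\PD_\alpha[s].
\end{equation}

Let $g_\alpha$ be the Mittag-Leffler density, that is, the density of $S_\alpha^{-\alpha}$. It is well known \cite[Chapter 2]{Zol} that $g_\alpha$ extends to an entire function which is positive on $[0,\infty)$, and that
\begin{equation}\label{gas}
\log g_\alpha(z)\sim-\frac{1-\alpha}{\alpha}\Lambda_\alpha(z)\quad(z\to\infty),\qquad \Lambda_\alpha(z):=(\alpha z)^{1/(1-\alpha)}.
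\end{equation}
Set $\psi_\alpha(z)=zg_\alpha'(z)/g_\alpha(z)$ and $c_\alpha=\alpha/\Gamma(1-\alpha)$. The density of the subordinator at time $s$ is
\begin{equation}\label{phi}
\varphi_{\alpha,s}(x)=\alpha s x^{-1-\alpha}g_\alpha(sx^{-\alpha})=\frac1{2\pi}\int_{\mathbb R}e^{-i\omega x-s(-i\omega)^\alpha}d\omega .
\end{equation}

Let $X_0=1$, and let $X_j$ be the mass that remains after deleting the first $j$ blocks, in the order of their least elements. By \cite[Theorem 2.1]{PPY} (see also \cite[Section 3]{Pit03}), under $\PD_\alpha[s]$ the sequence $(X_j)$ is a Markov chain decreasing to $0$, with transition density
\begin{equation}\label{q}
q_{\alpha,s}(x,m)=\frac{sc_\alpha\,\varphi_{\alpha,s}(m)}{x(x-m)^{\alpha}\varphi_{\alpha,s}(x)}
=\frac{sc_\alpha}{m}\Big(\frac{x}{(x-m)m}\Big)^{\alpha}\frac{g_\alpha(sm^{-\alpha})}{g_\alpha(sx^{-\alpha})},\qquad 0<m<x\le1 .
\end{equation}
Write $Q_{\alpha,s}(x,m)=\int_0^m q_{\alpha,s}(x,v)dv$, and call $R=\{X_1,X_2,\ldots\}$ the \emph{stick-breaking set} of $\PD_\alpha[s]$. Grouping iid uniform variables according to the components of $(0,1)\setminus R$ produces a $\PD_\alpha[s]$ partition. Hence a coupling under which one stick-breaking set is contained in another yields the relation $\preceq$.

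We call a function $h$ on an interval of integers or reals \emph{unimodal} if $h(b)\ge\min(h(a),h(c))$ whenever $a<b<c$.

\subsection{Outline}
\subsubsection{Gibbs fragmentations of $[n]$}
Berestycki and Pitman \cite{BP} asked for which weights the Gibbs laws on partitions of $[n]$ into $k=1,\ldots,n$ blocks can be realized by a refining sequence. Up to geometric factors, the family they solved contains the weights $(1-\alpha)_{j-1}$ for $\alpha=-1$ and $\alpha=\frac12$. Goldschmidt, Martin and Span\`o \cite{GMS} settled $\alpha=0$ and raised the question for other $\alpha$. They obtained a monotone coupling of the least elements of the blocks, and observed that a refining sequence need not exist when $\alpha$ is very negative. Theorem~\ref{finite} in Section~\ref{sec2} gives existence for all $\alpha\in[-1,1)$.

\subsubsection{Fragmentation in local time}
Aldous and Pitman \cite{AP} realized $(\PD_{1/2}[s];s>0)$ as a fragmentation process; see also Bertoin \cite{Ber}. Pitman \cite[Section 8]{Pit03} asked whether a refining process with marginals $\PD_\alpha[s]$ exists for other indices. Miermont and Schweinsberg \cite{MS} proved that it cannot be a self-similar fragmentation. The processes in \cite{DGM,Mie} pass through mixtures of these laws rather than the laws themselves. Theorem~\ref{process} in Section~\ref{sec3} answers the question affirmatively for every $\alpha\in(0,1)$. Nested stick-breaking sets were used for the Ewens case $\alpha=0$ by Gnedin and Pitman \cite{GP07}. There the sets are Poisson, which is no longer so here.

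\subsubsection{Changing the index}
Our main result, Theorem~\ref{main} in Section~\ref{sec4}, states that
\[
\PD_\beta[r]\preceq\PD_\alpha[s]\quad\Longleftrightarrow\quad\beta\le\alpha\ \text{ and }\ s\ge s^*_{\beta,\alpha}(r),
\]
where $0<s^*_{\beta,\alpha}(r)<\infty$ and $s^*_{\alpha,\alpha}(r)=r$. It also gives the exact behavior of $s^*_{\beta,\alpha}$ at both ends. For mixtures, it enlarges the single target in \eqref{HJL} to all $\PK_\alpha(\gamma')$ with $\gamma'$ stochastically smaller than $\gamma_{\alpha|\delta}$, and at $\delta=1$ this condition is also necessary.

The appendix contains the unimodality properties of generalized Stirling numbers and of $\psi_\alpha$ on which the three sections rely.

\section{Gibbs fragmentations of $[n]$}\label{sec2}
Fix $\alpha<1$ and put $w_j=(1-\alpha)_{j-1}$. The generalized Stirling number $S(n,k)$ is the sum of $\prod_{B\in\pi}w_{|B|}$ over the partitions $\pi$ of $[n]$ into $k$ blocks. It vanishes unless $1\le k\le n$, and for $n\ge1$,
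\begin{equation}\label{rec}
S(n+1,k)=S(n,k-1)+(n-k\alpha)S(n,k).
\end{equation}
Define $\mu_{n,k}(\pi)=\prod_{B\in\pi}w_{|B|}/S(n,k)$ on these partitions. When $0<\alpha<1$, this is the law of a $\PK_\alpha(\gamma)$ partition of $[n]$ given $K_n=k$, for any $\gamma$. We use the following result of \cite[Section 4]{GMS}, valid for every $\alpha<1$:
\begin{equation}\label{single}
\text{the probability under $\mu_{n,k}$ that a given element is a singleton is nondecreasing in $k$.}
\end{equation}

\subsection{A balance equation}
\begin{lem}\label{balance}
Let $u$ be a positive vector on $\{0,\ldots,N\}$. Let $A$ be a matrix on this set with $A(i,j)=0$ for $j\le i$, whose rows $0,\ldots,N-1$ are probability vectors. Suppose that
\begin{enumerate}
\item[(a)] for each $i$, $A(i,j)/u(j)$ is nonincreasing in $j>i$;
\item[(b)] $h$ satisfies $\sum_jh(j)u(j)=0$, and $h(j)\le h(i)$ whenever $j>i$ and $h(i)<0$.
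\end{enumerate}
Then the unique solution of $Y(j)=h(j)u(j)+\sum_{l<j}Y(l)A(l,j)$, $0\le j\le N$, is nonnegative.
\end{lem}
\begin{proof}
Assume that $Y(l)\ge0$ for $l<i$. If $h(i)\ge0$, then $Y(i)\ge0$. Suppose that $h(i)<0$, and set $U=\sum_{j\ge i}u(j)$. Summing the equations over $j<i$ and using (b) gives
\[
\sum_{l<i}Y(l)\sum_{j\ge i}A(l,j)=\sum_{j<i}h(j)u(j)=-\sum_{j\ge i}h(j)u(j)\ge-h(i)U .
\]
By (a), $\sum_{j\ge i}A(l,j)\le A(l,i)U/u(i)$ for $l<i$. Therefore $\sum_{l<i}Y(l)A(l,i)\ge-h(i)u(i)$, which says that $Y(i)\ge0$.
\end{proof}

\subsection{Merging with the block that contains $1$}
\begin{thm}\label{finite}
Let $-1\le\alpha<1$ and $n\ge1$.
\begin{enumerate}
\item[(i)] There is a Markov chain $(\Pi_{n,k};1\le k\le n)$ with $\Pi_{n,k}\sim\mu_{n,k}$, each step of which splits one block in two.
\item[(ii)] For probability vectors $p,p'$ on $[n]$, one has $\sum_kp_k\mu_{n,k}\preceq\sum_kp'_k\mu_{n,k}$ if and only if $p$ is stochastically smaller than $p'$.
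\end{enumerate}
\end{thm}
\begin{proof}
We prove by induction on $k$ that $\mu_{n,k}\preceq\mu_{n,k+1}$ for all $n>k$. Gluing these couplings gives (i). Statement (ii) then follows by evaluating the chain at two ordered random times, the converse being clear.

The case $k=1$ is trivial. Let $k\ge2$, $N=n-k$ and $C=S(n,k)/S(n,k+1)$. Say that a partition has \emph{type} $i$ if its first block, the one containing $1$, has $i+1$ elements. Put $m_i=n-1-i$. The laws of the type under $\mu_{n,k}$ and $\mu_{n,k+1}$ are
\[
u(i)=\binom{n-1}{i}\frac{w_{i+1}S(m_i,k-1)}{S(n,k)},\qquad
u'(i)=\binom{n-1}{i}\frac{w_{i+1}S(m_i,k)}{S(n,k+1)},\qquad 0\le i\le N .
\]
Note that $u>0$ and $u'(N)=0$. Given the type, the first block is uniformly distributed. Given that block, the others have law $\mu_{m_i,k-1}$ or $\mu_{m_i,k}$ respectively, after relabeling.

\emph{Step 1: two moves.} Start from $\mu_{n,k+1}$ conditioned on type $i$. The \emph{inner move} merges two of the $k$ other blocks, using the coupling $\mu_{m_i,k-1}\preceq\mu_{m_i,k}$ given by induction. It produces $\mu_{n,k}$ conditioned on type $i$.

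The \emph{outer move} merges the first block with another block $B$, chosen with probability $\omega(|B|)/d_i$, where
\[
\omega(b)=b-\alpha,\quad d_i=m_i-k\alpha\quad\text{if }\alpha\ge0;\qquad\quad
\omega(b)=1,\quad d_i=k\quad\text{if }\alpha<0 .
\]
Let $A(i,j)$ be the probability that it leads to type $j$, with $A(N,\cdot)=0$, and put
\[
a(i,j)=\binom ji\frac{w_{i+1}w_{j-i}\,\omega(j-i)}{w_{j+1}},\qquad i<j .
\]
Fix a partition $\pi$ with $k$ blocks and type $j$. Exactly $\binom ji$ partitions of type $i$ lead to $\pi$. So the probability that a sample from $\mu_{n,k+1}$ has type $i$ and is sent to $\pi$ equals $Ca(i,j)\mu_{n,k}(\pi)/d_i$. It follows that, given the types $i$ and $j$, the outer move produces $\mu_{n,k}$ conditioned on type $j$, and that
\begin{equation}\label{uA}
u'(i)A(i,j)=Cu(j)a(i,j)/d_i .
\end{equation}

It now suffices to find nonnegative vectors $Y,Z$ with
\begin{equation}\label{YZ}
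Y+Z=u',\qquad YA+Z=u .
\end{equation}
Indeed, at type $i$ we then make the outer move with probability $Y(i)/u'(i)$, and the inner move otherwise. Define $Y$ and $Z$ by
\[
Y-YA=u'-u,\qquad Z-ZA=u-u'A .
\]
Since $(Y+Z)(I-A)=u'(I-A)$ and $I-A$ is invertible, \eqref{YZ} holds. Both right-hand sides have total mass $0$. We obtain nonnegativity from Lemma~\ref{balance}.

\emph{Step 2: hypothesis (a).} With $b=j-i$,
\[
\frac{a(i,j+1)}{a(i,j)}=\frac{j+1}{j+1-\alpha}\cdot\frac{(b-\alpha)\,\omega(b+1)}{(b+1)\,\omega(b)} .
\]
If $\alpha\ge0$, the second factor is $1-\alpha/(b+1)\le1-\alpha/(j+1)$. If $-1\le\alpha<0$, both factors are at most $1$. In either case the ratio is at most $1$, and \eqref{uA} gives (a).

\emph{Step 3: hypothesis (b) for $Y$.} Here $h(i)=CS(m_i,k)/S(m_i,k-1)-1$. This is unimodal by Lemma~\ref{stirling}, and $h(0)\ge0$ by \eqref{single}. If $h(i)<0$ and $j>i$, then $h(i)\ge\min(h(0),h(j))$ forces $h(j)\le h(i)$.

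\emph{Step 4: hypothesis (b) for $Z$.} Here $h(j)=1-C\sum_{i<j}a(i,j)/d_i$, and we show that it is nonincreasing.

Let $\alpha\ge0$. Since $1/d_i$ is positive and nondecreasing in $i$, it is enough to show that $T_l(j)=\sum_{l\le i<j}a(i,j)$ is nondecreasing in $j$ for each $l$. Now
\[
a(i,j)=\binom ji\frac{(1-\alpha)_i(1-\alpha)_{j-i}}{(1-\alpha)_j},
\]
and this expression equals $1$ at $i=j$. Let $B_j$ count the red draws among the first $j$ draws from a P\'olya urn with initial weights $(1-\alpha,1-\alpha)$. Then $T_l(j)=0$ for $j\le l$, and
\[
T_l(j)=\frac{(2-2\alpha)_j}{(1-\alpha)_j}\,\PP(B_j\ge l)-1\qquad(j\ge l).
\]
Both factors are nondecreasing in $j$, as required.

Let $\alpha<0$. Then $d_i$ is constant, and $\sum_{i<j}a(i,j)=t_{j+1}$, where $t_n=S(n,2)/S(n,1)$. By \eqref{rec}, $t_{n+1}=(1+(n-2\alpha)t_n)/(n-\alpha)\ge t_n$. This completes the proof.
\end{proof}

\begin{rem}
The bound $\alpha\ge-1$ is used only in Step 2. Some lower bound is needed, by \cite[Section 4]{GMS}. We do not claim that $-1$ is the best one.
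\end{rem}

\section{A fragmentation process with marginals $\PD(\alpha|t)$}\label{sec3}
Fix $\alpha\in(0,1)$ and drop it from the notation of \eqref{q}. We decrease $s$ and erase points of the stick-breaking set. Erasing a point merges a block with the next one in size-biased order, which is a continuous analogue of the outer move.

\subsection{The erasure rates}
For $0<m\le x\le1$ define
\[
\sigma_s(x,m)=s^{-1}\big[1+\psi_\alpha(sm^{-\alpha})-\psi_\alpha(sx^{-\alpha})\big],
\]
so that $\partial_sq_s=\sigma_sq_s$. By Lemma~\ref{psi}, $\sigma_s(x,\cdot)$ is unimodal. The integral in \eqref{phi} shows that $\partial_s\varphi_{\alpha,s}(m)$ is bounded in $m$, locally uniformly in $s$. So integrals of $q_s(x,\cdot)$ may be differentiated in $s$ under the integral sign.

\begin{lem}\label{rates}
There is a unique continuous function $\rho_s(x,m)$, defined for $s>0$ and $0<m\le x\le1$, such that
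\begin{equation}\label{volt}
\rho_s(x,m)q_s(x,m)=\partial_sq_s(x,m)+\int_m^x\rho_s(x,z)q_s(x,z)q_s(z,m)\,dz\qquad(m<x).
\end{equation}
It has the following properties.
\begin{enumerate}
\item[(i)] For $0<\varepsilon<x$, $\ \int_\varepsilon^x\rho_s(x,z)q_s(x,z)Q_s(z,\varepsilon)\,dz=-\partial_sQ_s(x,\varepsilon)$.
\item[(ii)] $\rho_s(x,m)>0$.
\end{enumerate}
\end{lem}
\begin{proof}
Dividing \eqref{volt} by $q_s(x,m)$ gives the Volterra equation
\begin{equation}\label{volt2}
\rho_s(x,m)=\sigma_s(x,m)+sc_\alpha(x-m)^\alpha\int_m^x\frac{\rho_s(x,z)\,dz}{z(x-z)^\alpha(z-m)^\alpha}.
\end{equation}
The substitution $z=m+(x-m)v$ shows that the integral operator preserves joint continuity. On $m\ge\varepsilon$, it sends a function bounded by $(x-m)^{j(1-\alpha)}$ to one bounded by
\[
\frac{sc_\alpha}{\varepsilon}\,B\big((j+1)(1-\alpha),1-\alpha\big)\,(x-m)^{(j+1)(1-\alpha)} .
\]
These beta integrals tend to $0$ as $j\to\infty$. Hence the Neumann series converges locally uniformly to the unique continuous solution, and $\rho_s(x,x)=1/s$.

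For (i), integrate \eqref{volt} over $m\in(\varepsilon,x)$, using $\int_\varepsilon^zq_s(z,m)dm=1-Q_s(z,\varepsilon)$.

If (ii) fails for some $s$ and $x$, let $m_0$ be the largest zero of $\rho_s(x,\cdot)$. Put $Y(z)=\rho_s(x,z)q_s(x,z)$, which is positive on $(m_0,x)$. By \eqref{volt},
\begin{equation}\label{zero}
\int_{m_0}^xY(z)q_s(z,m_0)\,dz=-\sigma_s(x,m_0)q_s(x,m_0),
\end{equation}
so $\sigma_s(x,m_0)<0<\sigma_s(x,x)$. Unimodality gives $\sigma_s(x,m)\le\sigma_s(x,m_0)$ for $m<m_0$. Therefore, by (i),
\begin{equation}\label{flux}
\int_{m_0}^xY(z)Q_s(z,m_0)\,dz\ge-\sigma_s(x,m_0)Q_s(x,m_0).
\end{equation}
For $z<x$, the ratio $q_s(z,m)/q_s(x,m)$ is proportional to $((x-m)/(z-m))^\alpha$, which increases strictly in $m\in(0,z)$. Thus $Q_s(z,m_0)<q_s(z,m_0)Q_s(x,m_0)/q_s(x,m_0)$ for $z\in(m_0,x)$. Together with \eqref{zero}, this contradicts \eqref{flux}.
\end{proof}

\subsection{The process}
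\begin{thm}\label{process}
For every $\alpha\in(0,1)$ there is a Markov process $(R(s);s>0)$ of subsets of $(0,1)$ with the following properties.
\begin{enumerate}
\item[(i)] $R(s)$ increases with $s$, and almost surely no two points appear at the same time.
\item[(ii)] As $s$ decreases, a point $m$ is erased at rate $\rho_s(m^+,m)$, where $m^+$ is the smallest element of $R(s)\cup\{1\}$ exceeding $m$.
\item[(iii)] For each $s$, $R(s)$ has the law of the stick-breaking set of $\PD_\alpha[s]$.
\end{enumerate}
In particular, there are partitions $\Pi(s)\sim\PD_\alpha[s]$ of $\mathbb N$, on one probability space, such that $\Pi(s')$ refines $\Pi(s)$ for all $s<s'$.
\end{thm}
\begin{proof}
Fix $L>0$. Let $R(L)=\{X_1>X_2>\cdots\}$ be the stick-breaking set of $\PD_\alpha[L]$, and let $\mathbf e_1,\mathbf e_2,\ldots$ be independent standard exponential variables, independent of $R(L)$. For $0<s\le L$, declare that $X_j\in R(s)$ if and only if
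\[
\int_s^L\rho_v\big(X_j^+(v),X_j\big)\,dv<\mathbf e_j ,
\]
where $X_j^+(v)$ is the smallest element of $R(v)\cup\{1\}$ exceeding $X_j$. This is a valid definition by induction on $j$, since $X_j^+(v)$ depends only on the fate of $X_1,\ldots,X_{j-1}$. The process is Markov in decreasing $s$ and satisfies (ii). Given $R(L)$ and the fate of the larger points, each erasure time has no atom in $(0,L]$. This gives (i).

For (iii), fix $\varepsilon\in(0,1)$. The process $R(s)\cap(\varepsilon,1)$ is an autonomous jump process on finite sets, with finitely many jumps. Take densities on finite sets $E=\{x_1>\cdots>x_j\}\subset(\varepsilon,1)$ with respect to Lebesgue measure in each dimension $j\ge0$, and put $x_0=1$. The trace on $(\varepsilon,1)$ of the stick-breaking set of $\PD_\alpha[s]$ has density
\[
F_s(E)=Q_s(x_j,\varepsilon)\prod_{i=1}^jq_s(x_{i-1},x_i).
\]
The total erasure rate in state $E$ is $\lambda_s(E)=\sum_{i\le j}\rho_s(x_{i-1},x_i)$. Differentiate $F_s(E)$ by the product rule, applying \eqref{volt} to each factor $q_s$ and Lemma~\ref{rates}(i) to the factor $Q_s$. This gives
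\[
-\partial_sF_s(E)=-\lambda_s(E)F_s(E)+\int_\varepsilon^1\rho_s(z^+,z)F_s(E\cup\{z\})\,dz ,
\]
where $z^+$ is taken in $E\cup\{1\}$. Equivalently,
\[
F_s(E)=e^{-\int_s^L\lambda_v(E)dv}F_L(E)+\int_s^Le^{-\int_s^v\lambda_{v'}(E)dv'}\int_\varepsilon^1\rho_v(z^+,z)F_v(E\cup\{z\})\,dz\,dv .
\]
Iterate this identity. Its successive terms are the densities of $R(s)\cap(\varepsilon,1)$ on the events that exactly $0,1,2,\ldots$ points of $(\varepsilon,1)$ have been erased, and the remainder is always nonnegative. So $F_s$ dominates the density of $R(s)\cap(\varepsilon,1)$. Both are probability densities, hence they agree. As $\varepsilon$ is arbitrary, (iii) holds on $(0,L]$.

By (iii) and the Markov property, the laws obtained for different $L$ are consistent. They therefore define a process on $(0,\infty)$. The Markov property holds in both directions of time. Finally, we obtain $\Pi(s)$ by using a single sequence of iid uniform variables for all $s$.
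\end{proof}

\begin{rem}
The Markov property is asserted for $R(s)$, which records the order of the blocks, and not for $\Pi(s)$. The erasure rate depends on the total mass of the later blocks. No branching property is claimed, so there is no conflict with \cite{MS}.
\end{rem}

\subsection{The Brownian case}
When $\alpha=\frac12$, we have $\psi_\alpha(z)=-z^2/2$. In the variable $d=1/m-1/x$, equation \eqref{volt2} becomes
\[
\rho(d)=\frac1s-\frac{sd}2+\frac{s\sqrt d}{2\sqrt\pi}\int_0^d\frac{\rho(v)\,dv}{\sqrt{v(d-v)}} .
\]
Substitution verifies that the solution is
\[
\rho_s(x,m)=\frac1s+\frac{\sqrt\pi}{2}\sqrt{\frac1m-\frac1x}\, .
\]

\section{Gibbs partitions derived by fragmenting $\PD(\beta|y)$}\label{sec4}
\subsection{Thinning the stick-breaking set}
The next lemma adapts the classical comparison of renewal processes by thinning according to hazard rates; see Miller \cite{Mil}.

\begin{lem}\label{thin}
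Let $0<\beta\le\alpha<1$ and $r,s>0$. Suppose that, for some $a\in(0,1]$,
\begin{enumerate}
\item[(a)] $\varphi_{\alpha,s}/\varphi_{\beta,r}$ is nondecreasing on $(0,a]$;
\item[(b)] $q_{\alpha,s}(x,m)\ge q_{\beta,r}(x,m)$ whenever $a<m<x\le1$.
\end{enumerate}
Then $\PD_\beta[r]\preceq\PD_\alpha[s]$.
\end{lem}
\begin{proof}
Write $q,Q$ for the pair $(\alpha,s)$, and $q^\circ,Q^\circ$ for $(\beta,r)$. For the $q$-chain started at any $x\in(0,1]$, we construct a randomized stopping time $\tau\ge1$ such that $X_\tau$ has density $q^\circ(x,\cdot)$. Repeating the construction from $X_\tau$ then embeds a $q^\circ$-chain in the $q$-chain, which proves the lemma.

Put $a'=\min(a,x)$. For $z\le x$, the function $(x-m)^\beta(z-m)^{-\alpha}$ is nondecreasing in $m\in(0,z)$. By (a), $q(z,m)/q^\circ(x,m)$ is therefore nondecreasing on $0<m<\min(z,a')$. On this range it follows that
\[
\theta(z,m):=\frac{Q(z,m)\,q^\circ(x,m)}{q(z,m)\,Q^\circ(x,m)}\le1 .
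\]
If $X_1>a'$, stop at step $1$ with probability $q^\circ(x,X_1)/q(x,X_1)$, which is at most $1$ by (b). Make no other stop above $a'$. At each step $j\ge1$ with $X_j<a'$, stop with probability $\theta(X_{j-1},X_j)$.

On $(a',x)$, $X_\tau$ clearly has the required density. For $m\le a'$, let $H(m)$ be the probability of not stopping above $m$, so that $H(a')=Q^\circ(x,a')$. Set $G(dz)=\sum_{j\ge0}\PP(\tau>j,X_j\in dz)$. The chain crosses each level $m<a'$ exactly once, whence $H(m)=\int_{(m,x]}G(dz)Q(z,m)$. The density of $X_\tau$ at $m<a'$ is thus
\[
\int_{(m,x]}G(dz)\,q(z,m)\theta(z,m)=H(m)\frac{q^\circ(x,m)}{Q^\circ(x,m)} .
\]
So $H$ is absolutely continuous with $H'=Hq^\circ(x,\cdot)/Q^\circ(x,\cdot)$, and hence $H=Q^\circ(x,\cdot)$ on $(0,a']$. In particular $\tau<\infty$ a.s., and $X_\tau$ has density $q^\circ(x,\cdot)$.
\end{proof}

\subsection{The critical local time}
We extend the notation in \eqref{HJL} by setting $\gamma_{\alpha|1}=\gamma$.

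\begin{thm}\label{main}
Let $\alpha,\beta\in(0,1)$. If $\beta>\alpha$, then $\PD_\beta[r]\preceq\PD_\alpha[s]$ fails for all $r,s>0$. If $\beta\le\alpha$, the following hold.
\begin{enumerate}
\item[(i)] For each $r>0$ there is $s^*_{\beta,\alpha}(r)\in(0,\infty)$ such that $\PD_\beta[r]\preceq\PD_\alpha[s]$ if and only if $s\ge s^*_{\beta,\alpha}(r)$. Moreover, $s^*_{\alpha,\alpha}(r)=r$.
\item[(ii)] As $r\to0$,
\[
s^*_{\beta,\alpha}(r)\sim4^{\beta-\alpha}\,\frac{\beta\,\Gamma(1-\alpha)}{\alpha\,\Gamma(1-\beta)}\;r .
\]
\item[(iii)] As $r\to\infty$,
\[
s^*_{\beta,\alpha}(r)\sim\alpha^{-1}(\beta r)^{(1-\alpha)/(1-\beta)} .
\]
\item[(iv)] Let $\delta=\beta/\alpha$. Then $\PK_\beta(\gamma)\preceq\PK_\alpha(\gamma')$ whenever $\gamma'$ is stochastically smaller than $\gamma_{\alpha|\delta}$. When $\delta=1$, this condition is also necessary.
\end{enumerate}
\end{thm}
\begin{proof}
Refinement cannot decrease $K_n$. So \eqref{div} gives the assertion for $\beta>\alpha$, and the necessity in (i) and (iv) when $\beta=\alpha$. For sufficiency when $\beta=\alpha$, take $T\sim\gamma$ and $T'\sim\gamma'$ with $T'\le T$, independent of the process in Theorem~\ref{process}, and use $\Pi(T^{-\alpha})$ and $\Pi(T'^{-\alpha})$. Combining this with \eqref{HJL} proves (iv) for $\delta<1$.

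It remains to prove (i)--(iii) for $\beta<\alpha$. The set $I(r)=\{s>0:\PD_\beta[r]\preceq\PD_\alpha[s]\}$ is an upper set, by Theorem~\ref{process}. It is closed in $(0,\infty)$, because \eqref{eppf} is continuous in $t$ and the refining pairs of partitions of $\mathbb N$ form a compact space. Let $s^*(r)=\inf I(r)$. Statement (i) will follow once we know that $0<s^*(r)<\infty$.

Put $e_\alpha=-\alpha(1+\psi_\alpha)$. This function is continuous on $[0,\infty)$, and $e_\alpha\sim\Lambda_\alpha$ at infinity by Lemma~\ref{psi}. From \eqref{phi},
\begin{equation}\label{slope}
m\,\partial_m\log\frac{\varphi_{\alpha,s}(m)}{\varphi_{\beta,r}(m)}=e_\alpha(sm^{-\alpha})-e_\beta(rm^{-\beta}).
\end{equation}

\emph{Step 1: finiteness, and the upper bound in (ii).} Let $\kappa=4^{\beta-\alpha}c_\beta/c_\alpha$ be the constant in (ii). Since $\Lambda_\alpha$ is a higher power than $\Lambda_\beta$, there is $M>0$ such that $e_\alpha(z)\ge\sup_{[0,z/\kappa]}e_\beta$ for all $z\ge M$. Let $s\ge\kappa r$ and $a=\min(1,(s/M)^{1/\alpha})$. For $m\le1$ we have $rm^{-\beta}\le sm^{-\alpha}/\kappa$. So \eqref{slope} gives hypothesis (a) of Lemma~\ref{thin}.

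For $a<m<x\le1$, put
\[
J=\frac{g_\alpha(sm^{-\alpha})\,g_\beta(rx^{-\beta})}{g_\alpha(sx^{-\alpha})\,g_\beta(rm^{-\beta})} .
\]
All four arguments lie in $[0,\max(M,M/\kappa)]$. Hence $J\ge J_0$, where $J_0\in(0,1]$ depends only on $\alpha$ and $\beta$. Since $(x-m)m/x\le\min(m,\frac14)$, formula \eqref{q} gives
\[
\frac{q_{\alpha,s}(x,m)}{q_{\beta,r}(x,m)}=\frac{sc_\alpha}{rc_\beta}\Big(\frac{(x-m)m}{x}\Big)^{\beta-\alpha}J\ \ge\ \frac{s}{\kappa r}\,J\max\big(1,(4m)^{\beta-\alpha}\big).
\]
So (b) holds for $s=\kappa r/J_0$, and $s^*(r)\le\kappa r/J_0<\infty$.

Next take $s=(1+\eta)\kappa r$ with $\eta>0$. Choose $m_0>0$ with $J_0(4m_0)^{\beta-\alpha}\ge1$. Then (b) holds when $m\le m_0$. When $m>m_0$, $J\to1$ uniformly as $r\to0$, so (b) holds there for small $r$. Thus $\limsup_{r\to0}s^*(r)/r\le\kappa$.

\emph{Step 2: positivity, and the lower bound in (ii).} Fix $\eta\in(0,\frac12)$, and let $p_\alpha(s)$ be the probability under $\PD_\alpha[s]$ that no mass exceeds $\frac12+\eta$. This event is preserved by refinement, so
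\begin{equation}\label{nec}
p_\alpha(s)\ge p_\beta(r)>0\qquad\text{for }s\in I(r).
\end{equation}
The event requires $X_1\ge\frac12-\eta$, and it holds whenever $|X_1-\frac12|\le\eta$. By \eqref{q}, given $X_1=m$, $X_2\to0$ in probability as $s\to0$. So the conditional probability of the event tends to $0$ when $m>\frac12+\eta$. Using \eqref{q} and dominated convergence, we get
\[
\lim_{s\to0}\frac{p_\alpha(s)}{s}=c_\alpha\int_{1/2-\eta}^{1/2+\eta}(1-m)^{-\alpha}m^{-1-\alpha}dm=:\ell_\alpha(\eta).
\]
In particular $p_\alpha(s)\to0$, and \eqref{nec} gives $s^*(r)>0$. This proves (i). By Step 1, $s^*(r)\to0$ as $r\to0$. Hence \eqref{nec} also gives $\liminf_{r\to0}s^*(r)/r\ge\ell_\beta(\eta)/\ell_\alpha(\eta)$. The last ratio tends to $\kappa$ as $\eta\to0$, which proves (ii).

\emph{Step 3: the upper bound in (iii).} The claim (iii) is equivalent to $\Lambda_\alpha(s^*(r))\sim\Lambda_\beta(r)$. Define $s$ by $\Lambda_\alpha(s)=(1+\eta)\Lambda_\beta(r)$, with $\eta>0$. For $m\le1$,
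\[
\Lambda_\alpha(sm^{-\alpha})=\Lambda_\alpha(s)m^{-\alpha/(1-\alpha)}\ge(1+\eta)\Lambda_\beta(rm^{-\beta}).
\]
For large $r$, \eqref{slope} is therefore nonnegative on all of $(0,1]$. Lemma~\ref{thin} with $a=1$ gives $s^*(r)\le s$.

\emph{Step 4: the lower bound in (iii).} Refinement cannot increase the mass $1-X_1$ of the block containing $1$. So, for fixed $m\in(0,1)$,
\begin{equation}\label{nec2}
Q_{\alpha,s^*(r)}(1,m)\le Q_{\beta,r}(1,m).
\end{equation}
By the same observation and Theorem~\ref{process}, $Q_{\alpha,s}(1,m)$ is nonincreasing in $s$, and it is positive. The estimate \eqref{gas} applies uniformly to $g_\alpha(sv^{-\alpha})$ for $0<v\le1$ as $s\to\infty$. Thus Laplace's method applied to \eqref{q} gives
\[
\log Q_{\alpha,s}(1,m)\sim-b_\alpha(m)\Lambda_\alpha(s),\qquad b_\alpha(m)=\frac{1-\alpha}{\alpha}\big(m^{-\alpha/(1-\alpha)}-1\big).
\]
The right side of \eqref{nec2} tends to $0$ as $r\to\infty$, so $s^*(r)\to\infty$. Taking logarithms in \eqref{nec2},
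\[
\liminf_{r\to\infty}\frac{\Lambda_\alpha(s^*(r))}{\Lambda_\beta(r)}\ge\frac{b_\beta(m)}{b_\alpha(m)} .
\]
The right side tends to $1$ as $m\uparrow1$, which proves (iii).
\end{proof}

\begin{rem}
The case $\gamma'=\gamma_{\alpha|\delta}$, $\delta<1$, of (iv) is due to \cite{HJL18}. Statements (i)--(iii) do not use \eqref{HJL}, and they do not follow from (iv): when $\delta<1$, the law $\gamma_{\alpha|\delta}$ has full support in $(0,\infty)$, so no point mass is stochastically smaller than it. In particular, the condition in (iv) is not necessary when $\beta<\alpha$. In that case we have neither a closed formula for $s^*_{\beta,\alpha}(r)$ at finite $r$, nor a necessary and sufficient condition for general mixtures.
\end{rem}

\appendix
\section{Unimodality of ratios of generalized Stirling numbers}
\begin{lem}\label{stirling}
For every $\alpha<1$ and $k\ge2$, the sequence $S(m,k)/S(m,k-1)$, $m\ge k-1$, is unimodal.
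\end{lem}
\begin{proof}
For $m\ge1$ put
\[
D(m,k)=S(m+1,k)S(m,k-1)-S(m+1,k-1)S(m,k).
\]
For $2\le k\le m+1$, this has the sign of the increment of the sequence at $m$. Also $D(m,1)=0$ and $D(m,m+1)=1$. For $2\le k\le m+1$,
\begin{equation}\label{D}
S(m,k-1)D(m+1,k)=(m-k\alpha)S(m+1,k-1)D(m,k)+S(m+1,k)D(m,k-1).
\end{equation}
To check this, write $t_l=S(m+1,l)$. On the left, use \eqref{rec} to eliminate $S(m+2,\cdot)$. On the right, substitute $(m-k\alpha)S(m,k)=t_k-S(m,k-1)$ and $S(m,k-2)=t_{k-1}-(m-(k-1)\alpha)S(m,k-1)$. Both sides become $S(m,k-1)\,[\,t_{k-1}^2-t_{k-2}t_k-\alpha t_{k-1}t_k\,]$.

Taking $k=m+1$ in \eqref{D} and summing gives
\[
D(m,m)=\sum_{l=1}^{m-1}\big(l-(l+1)\alpha\big)S(l+1,l).
\]
Since $l-(l+1)\alpha$ increases with $l$,
\begin{equation}\label{diag}
D(m,m)>0\ \Longrightarrow\ m-(m+1)\alpha>0 .
\end{equation}

We claim that, for every $m$,
\begin{equation}\label{H}
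D(m,k)>0\ \Longrightarrow\ D(m,k+1)>0\qquad(1\le k\le m).
\end{equation}
This is clear for $m=1$. Assume it for $m$, and suppose that $D(m+1,k)>0$, so that $k\ge2$. The case $k=m+1$ is trivial, so let $k\le m$. Then $m-k\alpha>0$, and by \eqref{D} at least one of $D(m,k)$ and $D(m,k-1)$ is positive. By \eqref{H}, both $D(m,k)$ and $D(m,k+1)$ are positive. Moreover $m-(k+1)\alpha>0$; this is automatic if $k<m$, and follows from \eqref{diag} if $k=m$. Now \eqref{D}, with $k+1$ in place of $k$, gives $D(m+1,k+1)>0$. The claim follows.

Finally, suppose that $D(m,k)\le0$. Then $k\le m$, and $D(m,k-1)\le0$ by \eqref{H}. So $D(m+1,k)\le0$ by \eqref{D}. Once the sequence stops increasing, it is therefore nonincreasing.
\end{proof}

\begin{lem}\label{psi}
For $0<\alpha<1$, the function $\psi_\alpha$ is unimodal on $(0,\infty)$, and $\psi_\alpha(z)\sim-\Lambda_\alpha(z)/\alpha$ as $z\to\infty$.
\end{lem}
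\begin{proof}
The exponential generating function of $(w_j)$ is $(1-(1-z)^\alpha)/\alpha$. Hence $a_k(m):=\alpha^kk!\,S(m,k)/m!$ is the coefficient of $z^m$ in $(1-(1-z)^\alpha)^k$. By Lemma~\ref{stirling},
\begin{equation}\label{ratio}
m\mapsto\frac{k\,(a_k(m)-a_{k-1}(m))}{a_{k-1}(m)}=k\Big(\frac{\alpha kS(m,k)}{S(m,k-1)}-1\Big)
\end{equation}
is unimodal.

The function $\chi(\theta)=1-(1-e^{i\theta})^\alpha$ is the characteristic function of a law charging every positive integer, and $\operatorname{Re}(1-\chi(\theta))\sim\cos(\pi\alpha/2)|\theta|^\alpha$ as $\theta\to0$. So $|\chi(\theta)|\le e^{-c|\theta|^\alpha}$ on $[-\pi,\pi]$ for some $c>0$. Also $|1-\chi(\theta)|\le|\theta|^\alpha$, and $k(\chi(\omega k^{-1/\alpha})-1)\to-(-i\omega)^\alpha$. Fix $x>0$ and let $m_k=\lfloor k^{1/\alpha}x\rfloor$. Fourier inversion, dominated convergence and \eqref{phi} give
\[
k^{1/\alpha}a_{k-1}(m_k)\to\varphi_{\alpha,1}(x),\qquad
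k^{1+1/\alpha}\big(a_k(m_k)-a_{k-1}(m_k)\big)\to\partial_s\varphi_{\alpha,s}(x)\big|_{s=1}.
\]
Thus the value of \eqref{ratio} at $m_k$ converges to $1+\psi_\alpha(x^{-\alpha})$. Unimodality is preserved by pointwise limits and monotone changes of variable, which proves the first assertion.

In particular, $\psi_\alpha$ is eventually monotone. For $b>1$ and large $z$, the quantity $\log g_\alpha(bz)-\log g_\alpha(z)$ then lies between $\psi_\alpha(z)\log b$ and $\psi_\alpha(bz)\log b$. Apply \eqref{gas}, and let $z\to\infty$ and then $b\downarrow1$, to obtain the second assertion.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} Aldous, D. and Pitman, J. (1998). The standard additive coalescent. \emph{Ann. Probab.} \textbf{26} 1703--1726.
\bibitem{BP} Berestycki, N. and Pitman, J. (2007). Gibbs distributions for random partitions generated by a fragmentation process. \emph{J. Stat. Phys.} \textbf{127} 381--418.
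\bibitem{Ber} Bertoin, J. (2000). A fragmentation process connected to Brownian motion. \emph{Probab. Theory Related Fields} \textbf{117} 289--301.
\bibitem{DGM} Dong, R., Goldschmidt, C. and Martin, J. B. (2006). Coagulation-fragmentation duality, Poisson-Dirichlet distributions and random recursive trees. \emph{Ann. Appl. Probab.} \textbf{16} 1733--1750.
\bibitem{GP06} Gnedin, A. and Pitman, J. (2006). Exchangeable Gibbs partitions and Stirling triangles. \emph{J. Math. Sci.} \textbf{138} 5674--5685.
\bibitem{GP07} Gnedin, A. and Pitman, J. (2007). Poisson representation of a Ewens fragmentation process. \emph{Combin. Probab. Comput.} \textbf{16} 819--827.
\bibitem{GMS} Goldschmidt, C., Martin, J. B. and Span\`o, D. (2008). Fragmenting random permutations. \emph{Electron. Commun. Probab.} \textbf{13} 461--474.
\bibitem{HJL18} Ho, M.-W., James, L. F. and Lau, J. W. (2018). Gibbs partitions, Riemann-Liouville fractional operators, Mittag-Leffler functions, and fragmentations derived from stable subordinators. arXiv:1802.05352, version of February 2018.
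\bibitem{HJL25} Ho, M.-W., James, L. F. and Lau, J. W. (2025). Inverse clustering of Gibbs partitions via independent fragmentation and dual dependent coagulation operators. \emph{J. Appl. Probab.}, doi:10.1017/jpr.2025.28.
\bibitem{James25} James, L. F. (2025). Coagulation-fragmentation duality of infinitely exchangeable partitions from coupled mixed Poisson species sampling models. arXiv:2508.18668.
\bibitem{Mie} Miermont, G. (2005). Self-similar fragmentations derived from the stable tree II: splitting at nodes. \emph{Probab. Theory Related Fields} \textbf{131} 341--375.
\bibitem{MS} Miermont, G. and Schweinsberg, J. (2003). Self-similar fragmentations and stable subordinators. In \emph{S\'eminaire de Probabilit\'es XXXVII}, Lecture Notes in Math. \textbf{1832} 333--359. Springer.
\bibitem{Mil} Miller, D. R. (1979). Almost sure comparisons of renewal processes and Poisson processes, with application to reliability theory. \emph{Math. Oper. Res.} \textbf{4} 406--413.
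\bibitem{PPY} Perman, M., Pitman, J. and Yor, M. (1992). Size-biased sampling of Poisson point processes and excursions. \emph{Probab. Theory Related Fields} \textbf{92} 21--39.
\bibitem{Pit99} Pitman, J. (1999). Coalescents with multiple collisions. \emph{Ann. Probab.} \textbf{27} 1870--1902.
\bibitem{Pit03} Pitman, J. (2003). Poisson-Kingman partitions. In \emph{Statistics and Science: A Festschrift for Terry Speed}, IMS Lecture Notes Monogr. Ser. \textbf{40} 1--34.
\bibitem{Zol} Zolotarev, V. M. (1986). \emph{One-Dimensional Stable Distributions}. Amer. Math. Soc., Providence, RI.
\end{thebibliography}

\end{document}
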